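\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Id{\mathrm{Id}}
\def\Ai{\mathrm{Ai}}
\def\Tr{\mathop{\mathrm{Tr}}}
\def\Ran{\mathop{\mathrm{Ran}}}
\def\diag{\mathop{\mathrm{diag}}}
\def\Im{\mathop{\mathrm{Im}}}
\def\Re{\mathop{\mathrm{Re}}}
\def\e{{\rm e}}
\def\bd{{\bm d}}
\def\bb{{\bm \beta}}
\def\bn{{\bm \nu}}
\def\bs{{\bm s}}
\def\M{{\mathcal M}}
\def\Pc{{\mathcal P}}
\def\Kc{{\mathcal K}}
\def\Rc{{\mathcal R}}
\def\Proof{\noindent\emph{Proof:} }
\def\QED{ {\bf Q.E.D.}\par\vskip 4pt}

\title{Soft edge limits of matrix orthogonal polynomials\\ and non-commutative Tracy--Widom laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
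\maketitle

\begin{abstract}
We classify the soft edge scaling limits of Christoffel--Darboux projections of a fixed $N\times N$ weight matrix. With no regularity assumption on the weight, every limiting projection of full multiplicity is a matrix Airy kernel, built from the equation $\psi''A+2i\psi'B=\psi(x+S)$ with $A>0$, $B$, $S$ Hermitian. For a large class of Hermite-type weights the limits are exactly the kernels with $A=I$, and every pair $(B,S)$ occurs. The joint law of the last particles then converges to a law given by a non-commutative Painlev\'e II system. The case $B=0$ contains the matrix Airy determinants of Bertola and Cafasso with Hermitian unitary coupling. Non-commuting $B$ and $S$ give new laws for the overall last particle, already for an elementary $2\times2$ weight. This answers a question of Cafasso and de la Iglesia.
\end{abstract}

\section{Introduction}

The eigenvalues of the Gaussian unitary ensemble form a determinantal process, whose kernel $K_n$ is the projection onto the first $n$ Hermite functions. To observe the largest ones, put
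\begin{equation}\label{resc}
\widetilde K_n(x,y):=\frac1{c_n}K_n\Big(x_n+\frac x{c_n},x_n+\frac y{c_n}\Big)
\end{equation}
with
\begin{equation}\label{hscale}
x_n=\sqrt{2n},\qquad c_n=\sqrt2\,n^{1/6}.
\end{equation}
Then $\widetilde K_n$ tends to $K_{\Ai}(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)dt$. Tracy and Widom \cite{TW1} showed that the limiting law of the last particle is
$$
F_2(t)=\exp\Big(-\int_t^\infty(u-t)q(u)^2du\Big),\qquad q''=tq+2q^3,\quad q\sim\Ai\ \text{ at }+\infty .
$$

This picture has non-commutative counterparts at both ends. At finite $n$, Cafasso and de la Iglesia \cite{CdI} related two families of Hermite-type matrix orthogonal polynomials (MOP) to non-commutative Painlev\'e IV equations. At the other end, Bertola and Cafasso \cite{BC} introduced a matrix Airy kernel governed by the non-commutative Painlev\'e II equation of Retakh and Rubtsov \cite{RR}. However, the kernels of \cite{CdI} converge to $K_{\Ai}I_N$. That article closes by asking for Hermite-type MOP whose non-commutativity survives at the edge. Our purpose is to construct such MOP and to determine which limits are possible.

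We begin by fixing the notation. A \emph{weight matrix} is a function $W=R^*R$ with finite moments, where $R:\R\to\C^{N\times N}$ is measurable and invertible on a set of positive measure. It never depends on $n$. Let $\Pc_n$ be the space of $\C^N$-valued polynomials of degree less than $n$. The Christoffel--Darboux (CD) kernel is the kernel of the orthogonal projection of $L^2(\R,\C^N)$ onto $R\Pc_n$:
$$
K_n(x,y)=\sum_{k=0}^{n-1}R(x)P_k(x)P_k(y)^*R(y)^*,\qquad \int P_k^*WP_l\,dx=\delta_{kl}I,
$$
where the $P_k$ are the orthonormal MOP. This is the kernel of \cite{CdI}, written for column vectors. We use one symbol for an operator and its kernel. For matrix functions we write $\langle f,g\rangle=\int f^*g$.

The kernel $K_n$ defines a determinantal process of $nN$ particles on $\R\times\{1,\dots,N\}$; we call the second coordinate the colour. Let $\chi_s$ be the indicator function of $[s,\infty)$, and for $\bs=\diag(s_1,\dots,s_N)$ let $\chi_{\bs}=\diag(\chi_{s_j})$. Then $\det(\Id-\chi_{\bs}K_n\chi_{\bs})$ is the joint distribution function of the last particles of the $N$ colours. For equal $s_j$ it is the law of the overall last particle, and it depends only on $W$.

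In Section \ref{S2} we introduce matrix Airy kernels $K_{A,B,S}$ and prove, for an arbitrary weight, that they are the only limiting projections of full multiplicity at a soft edge (Theorem \ref{class}). For $N=1$ this says that the Airy kernel is the only possibility. Blower \cite{Bl} described the scalar Airy projection through shift-invariant subspaces. Here shift invariance is forced on an unknown limit by the inclusions $\Pc_n\subset\Pc_{n+1}$, and the CD formula then forces a differential equation. For limits at a fixed point of a scalar measure, which is a different problem, see \cite{Lu,ELW}.

In Section \ref{S3} we turn to Hermite-type weights. We prove a universality theorem, show that $A=I$, and show that every pair $(B,S)$ is attained (Theorems \ref{univ} and \ref{real}). Large degree asymptotics of MOP have recently been obtained by Riemann--Hilbert methods for Jacobi-type weights \cite{DKR}, for scalar potentials with a fixed matrix factor \cite{DR,La}, and for certain $2\times2$ matrix potentials \cite{Al}. As far as we know, no non-commutative soft edge limit of CD kernels was known before.

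Finally, in Section \ref{S4}, we express the limiting laws through a non-commutative Painlev\'e II system (Theorem \ref{PII}), which reduces to the equation of \cite{BC} in a special case. We also prove that, for explicit weights, the law of the overall last particle is not that of $N$ independent Airy processes (Theorem \ref{tail}). Appendix \ref{APA} contains the scalar asymptotics we need, and Appendix \ref{APB} states four classical theorems used along the way.

\section{Matrix Airy kernels and limits of CD kernels}\label{S2}

\subsection{The kernels}

Let $\hat f(p)=\int \e^{-ipx}f(x)dx$, $D=-i\,d/dx$ and $(\tau_af)(x)=f(x-a)$. The Fourier transforms of vector functions supported on $(-\infty,0]$ form the Hardy space $H^2$ of the upper half-plane. If $U$ is a measurable $N\times m$ matrix function with $U^*U=I_m$, then
$$
K_U:=U(D)(1-\chi_0)U(D)^*
$$
is an orthogonal projection. The Fourier transform of its range is $UH^2$.

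Given Hermitian $N\times N$ matrices $A>0$, $B$, $S$, let $U$ be the entire function defined by
\begin{equation}\label{UODE}
U'(p)=iU(p)h(p),\qquad U(0)=I,\qquad h(p)=Ap^2+2Bp+S.
\end{equation}
It is unitary on $\R$. We call $K_{A,B,S}:=K_U$ a \emph{matrix Airy kernel}, and we abbreviate $K_{B,S}:=K_{I,B,S}$.

\begin{prop}\label{psiprop}
The function
\begin{equation}\label{psi}
\psi(x):=\frac1{2\pi}\int_{\R+iv}U(p)\e^{ipx}dp
\end{equation}
is entire and independent of $v>0$. In horizontal strips, it and its derivatives decay faster than any exponential as $\Re x\to+\infty$. Moreover
\begin{equation}\label{psiODE}
\psi''A+2i\psi'B=\psi\,(x+S),
\end{equation}
\begin{equation}\label{kernel}
\begin{split}
K_{A,B,S}(x,y)&=\int_0^\infty\psi(x+t)\psi(y+t)^*dt\\
&=\frac{\psi(x)A\psi'(y)^*-\psi'(x)A\psi(y)^*-2i\psi(x)B\psi(y)^*}{x-y}.
\end{split}
\end{equation}
\end{prop}
\Proof We have $\partial_vU(u+iv)=-Uh(u+iv)$, and the Hermitian part of $h(u+iv)$ is at least $cu^2-C(1+v^2)$ with $c>0$. Hence $\|U(u+iv)\|\le\exp(-cvu^2+C(v+v^3))$ for $v\geq0$, which gives the first two assertions. Integration by parts in \eqref{psi} gives \eqref{psiODE}.

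Letting $v\downarrow0$, we see that $U(D)$ is the convolution with $\psi$, and the first formula in \eqref{kernel} follows. For the second, multiply the integrand by $(x+t)-(y+t)$. By \eqref{psiODE} it becomes a $t$-derivative.\QED

If $A,B,S$ commute, the kernel is a direct sum of scalar Airy kernels, up to shifts, dilations and phases.

\subsection{The classification}

We call $(x_n,c_n)$, with $c_n>0$, a \emph{moving edge scaling} if for every $a>0$ there are integers $k(n)\ge n$ such that
\begin{equation}\label{moving}
c_n(x_{k(n)}-x_n)\to a,\qquad c_{k(n)}/c_n\to1 .
\end{equation}
This holds for \eqref{hscale}, with $k(n)=n+\lfloor an^{1/3}\rfloor$. It holds likewise for the scalings $x_n=Cn^\alpha$, $c_n=C'n^{2/3-\alpha}$ of Freud and Laguerre weights.

\begin{theorem}\label{class}
Let $W$ be any weight matrix and $(x_n,c_n)$ a moving edge scaling. Suppose that the operators \eqref{resc} converge weakly to an orthogonal projection $K\ne0$, and that $\chi_sK$ is compact for all $s\in\R$.
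\begin{enumerate}
\item[(i)] We have $K=K_U$, where $U$ is $N\times m$ and $1\le m\le N$. Outside a finite set $U'=iUh$, where $h$ is an $m\times m$ rational function, Hermitian on $\R$, of McMillan degree at most $2N$. There is $c>0$ such that $h(p)\ge cp^2$ for large $|p|$.
\item[(ii)] The multiplicity $m$ equals $N$ if and only if $\tau_aK\tau_{-a}\to\Id$ strongly as $a\to+\infty$. In that case $K=K_{A,B,S}$ for a unique triple $(A,B,S)$.
\end{enumerate}
\end{theorem}

The compactness hypothesis expresses that we are at an edge. It holds whenever the limiting process has a finite expected number of particles in each half-line $[s,\infty)$.

\medskip
\Proof \emph{Step 1: shift invariance.} By \eqref{moving}, the projection $K_{k(n)}$, rescaled with $(x_n,c_n)$, tends weakly to $\tau_aK\tau_{-a}$. Since $K_n\le K_{k(n)}$, we get $\tau_{-a}\Ran K\subset\Ran K$ for $a>0$. If $f$ belongs to all the spaces $\tau_{-a}\Ran K$, then
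$$
\|\chi_sf\|=\|\chi_{s+a}K\tau_af\|\le\|\chi_{s+a}K\|\,\|f\|\to0\qquad(a\to+\infty)
$$
by compactness, so $f=0$. The Beurling--Lax--Halmos theorem gives $K=K_U$, with $U$ so far only measurable. As $\tau_aK\tau_{-a}\to(UU^*)(D)$, the first assertion of (ii) follows.

\emph{Step 2: the CD formula in the limit.} Since $x\Pc_{n-1}\subset\Pc_n$, the commutator
$$[x,K_n]=(\Id-K_n)xK_n-K_nx(\Id-K_n)$$
has rank at most $2N$. The vanishing of minors passes to the limit. Hence the skew-Hermitian form $\langle xf,Kg\rangle-\langle f,Kxg\rangle$ on Schwartz functions has rank $r\le2N$.

Let $\hat K(p,q)$ be the distribution kernel of $K$ in Fourier variables. The form has kernel $i(\partial_p+\partial_q)\hat K$. The projection onto $H^2$ has kernel $\frac i{2\pi}(p-q+i0)^{-1}$, so $(p-q)\hat K=\frac i{2\pi}U(p)U(q)^*$. Multiplication by $p-q$ commutes with $\partial_p+\partial_q$. Therefore, as distributions,
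\begin{equation}\label{key}
U'(p)U(q)^*+U(p)U'(q)^*=(p-q)\,\Phi(p)J\Phi(q)^*.
\end{equation}
Here $\Phi$ is an $N\times r$ matrix of distributions with linearly independent columns, and $J$ is a constant invertible matrix.

\emph{Step 3: the differential equation.} We claim that, for all but finitely many $\lambda$, the columns of $U$ and of $(p-\lambda)\Phi$ are together linearly independent. The pencil $(v,w)\mapsto Uv-(p-\lambda)\Phi w$ takes values in a fixed finite-dimensional space. If the claim failed, it would have a kernel over $\C(\lambda)$, so there would be polynomial vectors $(v,w)\ne0$ with
$$U(p)v(\lambda)=(p-\lambda)\Phi(p)w(\lambda).$$
Multiply the coefficient of $\lambda^k$ by $p^k$ and sum over $k$. We get $U(p)v(p)=0$, so $v=0$. The leading coefficient of $w$ is then a linear relation among the columns of $\Phi$, a contradiction.

Pair \eqref{key} with a matrix test function $g(q)$. For real $\lambda$ we obtain
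$$
U'\langle U,g\rangle+U\langle U',g\rangle=(p-\lambda)\Phi J\langle\Phi,g\rangle-\Phi J\langle(q-\lambda)\Phi,g\rangle .
$$
First choose $g$ with $J\langle\Phi,g\rangle=I_r$. This gives constant matrices $\Lambda,C_1,C_2$ with
$$\Phi\,(p-\Lambda)=U'C_1+UC_2.$$
Next take a real $\lambda$ as in the claim which is not an eigenvalue of $\Lambda$. Choose $g$ with $\langle U,g\rangle=I_m$ and $\langle(q-\lambda)\Phi,g\rangle=0$. This gives
$$U'=(p-\lambda)\Phi C_3+UC_4.$$
Eliminating $U'$, we find
$$
\Phi\,\big[p-\Lambda-(p-\lambda)C_3C_1\big]=U(C_2+C_4C_1).
$$
The bracket is invertible at $p=\lambda$, hence outside a finite set $Z$. On $\R\setminus Z$ we thus have $\Phi=U\rho$ and $U'=iUh$, with $\rho$ and $h$ rational. In particular $U$ is smooth there, and $U^*U=I$ shows that $h$ is Hermitian. Now \eqref{key} reads
\begin{equation}\label{loewner}
i\,\frac{h(p)-h(q)}{p-q}=\rho(p)J\rho(q)^* .
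\end{equation}
By Kronecker's theorem the McMillan degree of $h$ is at most $r$.

\emph{Step 4: growth of $h$.} Apply Rellich's theorem, in the variable $1/p$, to $p^{-l}h(p)$ with $l$ large. The eigenvalues $\mu(p)$ of $h(p)$ can then be chosen meromorphic at infinity, with unit eigenvectors $v(p)$ analytic there. We show that each $\mu(p)$ tends to $+\infty$ at both ends of $\R$.

Otherwise there are real $p_k$ with $|p_k|\to\infty$ such that $\mu(p_k)$ is bounded or tends to $-\infty$. Fix a scalar function $\phi$ with $\hat\phi\in C_c^\infty$, $\|\phi\|=1$ and $\|\chi_0\phi\|\le1/4$. Define unit vectors $f_k$, which tend weakly to zero, by
$$\hat f_k(p)=\hat\phi(p-p_k)U(p)v(p).$$
We have $U(D)^*f_k=\e^{ip_kx}\phi\, v(\infty)+o(1)$ in $L^2$, so $\lim\|f_k-Kf_k\|\le1/4$. Next, multiplication by $x$ acts as $i\partial_p$, and $i(Uv)'=-\mu Uv+iUv'$. Hence
$$
\|(x+\mu(p_k))f_k\|\le C+o(|\mu(p_k)|).
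$$
By Chebyshev's inequality there is $s$ with $\|\chi_sf_k\|\ge3/4$ for large $k$. So $\liminf\|\chi_sKf_k\|\ge1/2$, which contradicts compactness.

Every eigenvalue therefore has a pole of even order at infinity, with positive leading coefficient. This proves (i).

\emph{Step 5: the case $m=N$.} By Step 4, $\det h$ has a pole of order at least $2N$ at infinity. The McMillan degree is at most $r\le2N$. So $r=2N$, there are no finite poles, and each eigenvalue has a pole of order exactly two. Thus $h=Ap^2+2Bp+S$ with $A>0$.

It remains to exclude jumps of $U$ on $Z$. The left side of \eqref{loewner} is $i(A(p+q)+2B)$, a kernel of rank $2N$. So the rows of the matrices $\rho(p)$ span $\C^{2N}$, and $J\rho(q)^*$ is an affine function of $q$. Take $q\notin Z$ in \eqref{key} and multiply on the right by $U(q)$. We get, as distributions in $p$ on all of $\R$,
$$
U'(p)-iU(p)h(p)=(p-q)\big[\Phi(p)J\rho(q)^*-iU(p)(A(p+q)+2B)\big].
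$$
The bracket has the form $G_0(p)+qG_1(p)$, while the left side does not depend on $q$. The coefficients of $q^2$ and $q$ give $G_1=G_0=0$. Hence $U'=iUh$ on $\R$. Since $K$ determines $U$ up to a constant unitary factor on the right, the normalization $U(0)=I$ determines $(A,B,S)$.\QED

\begin{cor}
If $N=1$, then under the hypotheses of Theorem \ref{class}
$$K(x,y)=\e^{-i\beta(x-y)}\,\alpha K_{\Ai}(\alpha(x+d),\alpha(y+d))$$
for some $\alpha>0$ and $\beta,d\in\R$.
\end{cor}
\Proof Here $m=N$ automatically. Write $h(p)=\alpha^{-3}(p+\beta)^2+d$ in \eqref{UODE} and \eqref{psi}.\QED

\section{Hermite-type MOP and their edge limits}\label{S3}

From now on the scaling is \eqref{hscale}. Put
$$
\eta(x):=\kappa^{-1}(1+x^2)^{1/3},\qquad \omega(x):=\tfrac34\,2^{1/3}(1+x^2)^{2/3},\qquad
\kappa:=\frac{2^{1/3}}{3\pi}\int_0^\pi|\cos t|^{2/3}dt .
$$
We call a Hermite-type weight \emph{admissible} if
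\begin{equation}\label{adm}
R(x)=\e^{-x^2/2}\,M(x)\,\e^{-\eta(x)\bd/2}\,G(x).
\end{equation}
Here $\bd=\diag(d_j)$ is real, $G$ is a matrix polynomial with constant non-zero determinant, and $M$ is any continuous function such that $M$ and $M^{-1}$ are bounded. Both families of \cite{CdI} are admissible, with $M=I$ and $\bd=0$. We write
$$\Pi(x,y):=\diag\big(K_{\Ai}(x+d_j,y+d_j)\big).$$

\subsection{Universality}

\begin{theorem}\label{univ}
Consider an admissible weight.
\begin{enumerate}
\item[(i)] Let $\Gamma_n$ be constant matrices commuting with $\bd$, bounded together with their inverses. Suppose that $M(x_n+x/c_n)\Gamma_n\to\M(x)$ locally uniformly. Then $\widetilde K_n(x,y)$ converges locally uniformly to the kernel of the orthogonal projection onto $\M\Ran\Pi$.
\item[(ii)] Whenever $\widetilde K_n(x,y)$ converges locally uniformly, its limit is $K_{B,S}$ for some Hermitian $B,S$. Moreover $\chi_{\bs}\widetilde K_n\chi_{\bs}\to\chi_{\bs}K_{B,S}\chi_{\bs}$ in trace norm for every $\bs$.
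\end{enumerate}
\end{theorem}
\Proof We first assume $G=I$.

(i) Let $\Pi_n$ be the rescaled CD projection for $M=I$. By Proposition \ref{scalar}, $\Pi_n(x,y)\to\Pi(x,y)$ locally uniformly and $\Tr\chi_s\Pi_n\to\Tr\chi_s\Pi\chi_s$. In a Hilbert space, weak convergence and convergence of norms imply convergence. This has three consequences:
\begin{itemize}
\item $\Pi_n\to\Pi$ strongly;
\item $\chi_s\Pi_n\to\chi_s\Pi$ in Hilbert--Schmidt norm;
\item $\Pi_n(\cdot,y)\to\Pi(\cdot,y)$ in $L^2$, locally uniformly in $y$.
\end{itemize}
Put $M_n(x)=M(x_n+x/c_n)\Gamma_n$. As $\Gamma_n$ commutes with $\Pi_n$, the range of $\widetilde K_n$ is $M_n\Ran\Pi_n$. Therefore
\begin{equation}\label{proj}
\widetilde K_n=M_n\Pi_nE_n^{-1}\Pi_nM_n^*,\qquad E_n:=\Pi_nM_n^*M_n\Pi_n+\Id-\Pi_n .
\end{equation}
In terms of kernels,
\begin{equation}\label{projk}
\widetilde K_n(x,y)=M_n(x)k_n(x,y)M_n(y)^*,\qquad k_n(x,y):=\langle\Pi_n(\cdot,x),E_n^{-1}\Pi_n(\cdot,y)\rangle.
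\end{equation}
The operators $E_n$ lie between two positive constants and converge strongly, so their inverses converge strongly. Now \eqref{projk} proves (i). Formula \eqref{proj} shows also that $\chi_s\widetilde K_n$ converges in Hilbert--Schmidt norm.

(ii) Let $K$ be the limit and take $\Gamma_n=I$. The kernels $k_n$ are locally bounded and locally equicontinuous, and $k_n(x,x)$ lies between two positive multiples of $\Pi_n(x,x)$. Any subsequence has a further subsequence along which $k_n\to k$ locally uniformly and $M_n(y)$ converges for all rational $y$. Given $x_0$, choose a rational $y$ such that $k(x_0,y)$ is invertible. Then
$$M_n(x)=\widetilde K_n(x,y)(M_n(y)^*)^{-1}k_n(x,y)^{-1}$$
converges uniformly near $x_0$. Thus $M_n\to\M$ locally uniformly along the subsequence, and the proof of (i) applies to it. It follows that $K$ is a projection, and that $\chi_s\widetilde K_n\to\chi_sK$ in Hilbert--Schmidt norm along the whole sequence. This gives the convergence in trace norm.

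Fix one such subsequence. Apply the proof of (i) to $K_{n+\lfloor an^{1/3}\rfloor}$, rescaled with $(x_n,c_n)$. We find that the range of $\tau_aK\tau_{-a}$ is $\M\tau_a\Ran\Pi$. The union of these spaces is dense, so $K=K_{A,B,S}$ by Theorem \ref{class}.

We now prove $A=I$. Since $\M^{\pm1}$ are bounded and $k(x,x)$ is comparable to $\Pi(x,x)$, every row vector $w\ne0$ satisfies
\begin{equation}\label{decay}
\int_x^\infty|w\psi|^2=wK(x,x)w^*=\exp\big(-(\tfrac43+o(1))x^{3/2}\big),\qquad x\to+\infty .
\end{equation}
In particular the rows of $\psi$ are linearly independent. For a row solution $y$ of \eqref{psiODE}, put $z=(z_1,z_2)=(y,x^{-1/2}y')$ and $t=\frac23x^{3/2}$. Then
$$\dot z_1=z_2,\qquad \dot z_2=z_1A^{-1}+o(|z|).$$
By Perron's theorem the decaying solutions form a space of dimension $N$, so they are exactly the $w\psi$. For each eigenvalue $\alpha$ of $A$, one of them has $|z|=\exp(-(\alpha^{-1/2}+o(1))t)$. Comparison with the limiting system shows that $\int_t^{t+1}|z_1|^2$ is comparable to $|z(t)|^2$ for large $t$. So \eqref{decay} forces $\alpha=1$.

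Finally, let $G$ be general, and let $\ell$ bound the degrees of $G$ and $G^{-1}$. Denote by $K_n^0$ the projection for $G=I$. Then
$$K^0_{n-\ell}\le K_n\le K^0_{n+\ell},\qquad K_{n-\ell}\le K^0_n\le K_{n+\ell}.$$
Changing $n$ by $\pm\ell$ does not affect a scaling limit, and a positive kernel is controlled by its diagonal. Hence, if one of $\widetilde K_n$, $\widetilde K_n^0$ converges locally uniformly, the other has the same limit. The traces on $[s,\infty)$ then have the same limit too, so $\chi_s\widetilde K_n$ converges in Hilbert--Schmidt norm as before.\QED

\begin{remark}
Suppose that $\bd=0$ and $M'(x)=o(x^{1/3})$ as $x\to+\infty$. With $\Gamma_n=M(x_n)^{-1}$ we get $\M=I$, and the limit is $K_{\Ai}I_N$. This explains the scalar behaviour found in \cite{CdI}. The phase $\omega$ used below varies at exactly the critical rate.
\end{remark}

\subsection{Every pair $(B,S)$ occurs}

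For real diagonal matrices $\bb=\diag(\beta_j)$ and $\bd$ we write
$$\theta(p):=\tfrac13p^3+\bb p^2+(\bb^2+\bd)p .$$
We need a factorization of $U$ that holds in the whole upper half-plane. It is obtained by Levinson's method of asymptotic integration, applied along horizontal lines.

\begin{prop}\label{fact}
Let $U$ solve \eqref{UODE} with $A=I$. There are real diagonal matrices $\bb,\bd,\bn$ with $\Tr\bn=0$, a unitary matrix $V$, and a matrix $L$ with $|\det L|=1$, such that
\begin{equation}\label{factor}
U(p)V=L\,\e^{i\theta(p)}Y(p).
\end{equation}
Here $Y$ and $Y^{-1}$ are entire and bounded for $\Im p\ge0$, and
\begin{equation}\label{Yas}
Y(p)=p^{i\bn}\big(I+O(1/\Im p)\big)\quad\text{as }\Im p\to+\infty,\ \text{uniformly in }\Re p.
\end{equation}
\end{prop}
\Proof The rows of $U$ solve $y'=iyh$. A substitution $y=zg(p)$ replaces $h$ by $ghg^{-1}+ig'g^{-1}$. Every Hermitian matrix is the sum of one commuting with $B$ and a commutator $[X,B]$ with $X$ skew-Hermitian. We make three substitutions, with skew-Hermitian $X_j$.
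\begin{itemize}
\item With $g=\e^{X_1/p}$ we make the constant term $S_0=S+2[X_1,B]$ commute with $B$.
\item With $g=\e^{X_2/p^2}$ we add $2[X_2,B]$ to the Hermitian coefficient of $1/p$, and make it commute with $B$.
\item With $g=\e^{X_3/p}$ and $[X_3,B]=0$ we add $[X_3,S_0]$ to this coefficient, and make it commute with $S_0$ as well.
\end{itemize}
A unitary $V$ diagonalizes these three commuting matrices; call the results $\bb$, $\bb^2+\bd$ and $\bn$. The system has become
$$z'=iz(\vartheta'+E),\qquad \vartheta=\theta+\bn\log p,$$
where $E=O(p^{-2})$ is analytic near infinity.

For each $j$ we look for a solution $z=\e^{i\vartheta_j}w$ in a half-plane $\Im p\geq v_0$, by solving
$$
w_k(p)=\delta_{jk}+i\int_{p\mp\infty}^p\e^{i(\vartheta_k-\vartheta_j)(p)-i(\vartheta_k-\vartheta_j)(q)}\,(wE)_k(q)\,dq .
$$
The path is horizontal. It comes from the left if $\beta_k\ge\beta_j$ and from the right otherwise. The modulus of the exponential is at most
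$$C\exp\big(-2(\beta_k-\beta_j)(p-q)\Im p\big)\le C,$$
and $\int\|E\|\,|dq|=O(1/\Im p)$. For large $v_0$ the equation is a contraction on bounded analytic functions, and $w_k=\delta_{jk}+O(1/\Im p)$.

Undoing the substitutions, we obtain a fundamental matrix $\e^{i\vartheta}(I+O(1/\Im p))V^*$ of the original system. It equals $L^{-1}U$ for a constant $L$. This gives \eqref{factor} and \eqref{Yas}.

The function $Y=\e^{-i\theta}L^{-1}UV$ is entire of finite order. It is bounded on $\R$ and for $\Im p\ge v_0$, hence also in between, by the Phragm\'en--Lindel\"of principle. Since $\Tr S_0=\Tr S$, we have $\det U=\e^{i\Tr\theta}$, so $\det Y$ is constant. By \eqref{Yas}, $\Tr\bn=0$ and $\det Y=1$. The remaining assertions follow.\QED

\begin{theorem}\label{real}
Let $L$ be invertible, let $\bb,\bd$ be real diagonal matrices, and let
\begin{equation}\label{weight}
R(x)=\e^{-x^2/2}\,L\,\e^{-i\omega(x)\bb-\eta(x)\bd/2}.
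\end{equation}
Then $\widetilde K_n(x,y)\to K_{B,S}(x,y)$ locally uniformly, where $(B,S)$ is determined by
\begin{equation}\label{corr}
UH^2=L\e^{i\theta}H^2 .
\end{equation}
Every pair of Hermitian matrices $(B,S)$ arises in this way. The limit is unchanged if $L$ is replaced by a continuous function $L(x)$, bounded together with its inverse, which tends to $L$ as $x\to+\infty$.
\end{theorem}
\Proof We have $\omega'(x)\sim(2x)^{1/3}$ and $(2x_n)^{1/3}=c_n$. Hence $\omega(x_n+x/c_n)-\omega(x_n)\to x$ locally uniformly. Theorem \ref{univ} applies with $\Gamma_n=\e^{i\omega(x_n)\bb}$ and $\M(x)=L\e^{-ix\bb}$, also when $L$ is replaced by $L(x)$.

The Fourier transform of $\Ran\Pi$ is $\e^{i(p^3/3+\bd p)}H^2$, and multiplication by $\e^{-ix\beta_j}$ replaces $p$ by $p+\beta_j$. This gives \eqref{corr}. Conversely, given $(B,S)$, take $L,\bb,\bd$ from Proposition \ref{fact}. Since $YH^2=H^2$, they satisfy \eqref{corr}.\QED

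Thus the edge limits of admissible Hermite-type weights are exactly the kernels $K_{B,S}$.

\section{Matrix Airy kernels and non-commutative Painlev\'e II}\label{S4}

Fix $B$, $S$ and thresholds $\bs$, and put
$$F(t):=\det(\Id-\chi_{\bs+t}K_{B,S}\chi_{\bs+t}).$$
By Theorems \ref{univ} and \ref{real}, $F(t)$ is the limit of the probability that, for every $j$, the MOP ensemble has no particle of colour $j$ beyond $x_n+(s_j+t)/c_n$.

\subsection{Non-commutative PII}

Define the matrix function $\varphi$ by $\varphi_{jk}(x):=\psi_{jk}(x+s_j)$.

\begin{theorem}\label{PII}
We have
\begin{equation}\label{TWformula}
F(t)=\exp\Big(-\int_t^\infty(u-t)\Tr\big(q(u)^*q(u)\big)du\Big),
\end{equation}
where the $N\times N$ matrices $q$ and $\Sigma=\Sigma^*$ are smooth on $\R$ and solve
\begin{equation}\label{system}
\left\{\begin{aligned}
q''+2iq'B&=(t+\bs)q+q\Sigma+2qq^*q,\\
\Sigma'&=-2i[B,q^*q].
\end{aligned}\right.
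\end{equation}
As $t\to+\infty$ we have $\Sigma\to S$ and $q(t)=\varphi(t)+O(\epsilon(t)^3)$, where $\epsilon(t)^2=\int_t^\infty(1+u-t)\|\varphi(u)\|^2du$.
\end{theorem}
\Proof We follow the commutator method of \cite{TW1}. Translating each component, we have $F(t)=\det(\Id-\Kc_t)$ on $L^2(\R_+,\C^N)$, with
$$\Kc_t(x,y)=\int_t^\infty\varphi(x+u)\varphi(y+u)^*du .$$
This is a trace class compression of a projection. By Proposition \ref{psiprop}, the functions in $\Ran K_{B,S}$ are entire, so a non-zero one cannot vanish on a half-line. Hence $\Rc=(\Id-\Kc_t)^{-1}$ exists for all real $t$. Put $\varphi_t=\varphi(\cdot+t)$ and
$$q_k=(\Rc\varphi_t^{(k)})(0),\qquad u_k=\langle\varphi_t,\Rc\varphi_t^{(k)}\rangle,\qquad q=q_0 .$$
The asymptotics of $q$ follow from $q-\varphi(t)=(\Kc_t\Rc\varphi_t)(0)$ and the Cauchy--Schwarz inequality. From $\partial_t\Kc_t=-\varphi_t\langle\varphi_t,\cdot\rangle$ we get
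\begin{equation}\label{qk}
(\log F)'=\Tr u_0,\qquad q_k'=q_{k+1}-qu_k .
\end{equation}

To differentiate $u_k$, work on $(t,\infty)$. There $Z_k(x)=(\Rc\varphi^{(k)}_t)(x-t)$ solves $Z_k=\varphi^{(k)}+\int_t^\infty\Kc_0(\cdot,y)Z_k(y)dy$. So $\partial_tZ_k$ solves the same equation with $\varphi^{(k)}$ replaced by $-\Kc_0(\cdot,t)q_k$. Since $u_k=\int_t^\infty\varphi^*Z_k$, we find
\begin{equation}\label{uk}
u_k'=-\Big(\varphi(t)^*+\int_t^\infty Z_0(x)^*\Kc_0(x,t)dx\Big)q_k=-q^*q_k .
\end{equation}
Equations \eqref{qk} and \eqref{uk} give \eqref{TWformula}. They also give
\begin{equation}\label{firstint}
u_0^2-u_1-u_1^*=q^*q,
\end{equation}
because the two sides have the same derivative and vanish at $+\infty$.

Let $X$ be the multiplication by $x+t+\bs$. By \eqref{psiODE} and \eqref{kernel},
\begin{align*}
X\varphi_t&=\varphi_t''+2i\varphi_t'B-\varphi_tS,\\
[X,\Kc_t]&=\varphi_t\langle\varphi_t',\cdot\rangle-\varphi_t'\langle\varphi_t,\cdot\rangle-2i\varphi_tB\langle\varphi_t,\cdot\rangle .
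\end{align*}
Apply $\Rc X=X\Rc-\Rc[X,\Kc_t]\Rc$ to $\varphi_t$ and evaluate at $x=0$:
$$
q_2+2iq_1B-qS=(t+\bs)q-qu_1^*+q_1u_0+2iqBu_0 .
$$
Substitute $q_1=q'+qu_0$ and $q_2=q''+q'u_0-qq^*q+qu_1$, and use \eqref{firstint}. We obtain the first equation of \eqref{system}, with $\Sigma=S+2i[B,u_0]$. The second follows from \eqref{uk}.\QED

\begin{cor}
Let $C=(c_{jk})$ be Hermitian and unitary, and let $\mathcal Ai_{\bs}$ be the operator of \cite{BC} on $L^2(\R_+,\C^N)$, with kernel $\big(c_{jk}\Ai(x+y+s_j+s_k)\big)_{j,k}$. Then
$$\lim_{n\to\infty}\det(\Id-\chi_{\bs}\widetilde K_n\chi_{\bs})=\det(\Id-\mathcal Ai_{\bs}^2)$$
for the weights of Theorem \ref{real} with $L=C$, $\bb=0$ and $\bd=\bs$. In this case $\hat q=qC$ solves the non-commutative PII equation of \cite{RR,BC}, in the form
$$\hat q''=t\hat q+\bs\hat q+\hat q\bs+2\hat q^3.$$
\end{cor}
\Proof Here $B=0$, $S=C\bs C$ and $(\varphi C)_{jk}(x)=c_{jk}\Ai(x+s_j+s_k)$. Thus $\Kc_t$ is the square of the self-adjoint operator $\mathcal Ai_{\bs+t/2}$. The matrix $\hat q$ is the value at $(0,0)$ of the kernel of $\Rc\,\mathcal Ai_{\bs+t/2}$, so it is Hermitian. Now use \eqref{system}.\QED

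\begin{remark}
The commutator in \eqref{system} resembles the one in the equations of Tracy and Widom for the multi-time Airy process \cite{TW2}, with $iB$ in place of the matrix of times.
\end{remark}

\subsection{The overall last particle}

For $B=0$, non-commutativity is visible only when the colours have different thresholds. We now show that for $B\neq0$ it can survive when the colours are forgotten. Take $\bs=0$, so that $F$ depends only on $W$.

\begin{theorem}\label{tail}
Consider the weight \eqref{weight} with $\bd=0$ and distinct $\beta_j$, and let $T=L^*L$. Then
$$
\gamma:=\lim_{t\to+\infty}\frac{1-F(t)}{1-F_2(t)}\quad\text{exists, is finite, and}\quad\gamma\ge N\Big(\frac{T_{11}\cdots T_{NN}}{\det T}\Big)^{1/N}.
$$
If $T$ is not diagonal, then $\gamma>N$. In that case $[B,S]\ne0$, and $F$ is not of the form $\prod_{j=1}^NF_2(\alpha_jt+t_j)$ with $\alpha_j>0$, $t_j\in\R$.
\end{theorem}
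\Proof Let $L_1,\theta_1$ be the data that Proposition \ref{fact} attaches to the limiting pair $(B,S)$. By \eqref{corr}, the function $\e^{-i\theta_1}L_1^{-1}L\e^{i\theta}$ and its inverse preserve $H^2$. So both are bounded in the upper half-plane. For real $b,c$, the function $\e^{i(bp^2+cp)}$ is bounded there only if $b=0$ and $c\ge0$.

As the $\beta_j$ are distinct, each row of $L_1^{-1}L$ has exactly one non-zero entry. After a permutation, $\theta_1=\theta$ and $L_1$ is $L$ times a diagonal matrix. Such a factor does not change $T_{11}\cdots T_{NN}/\det T$. We may therefore assume $L=L_1$, so that $\det T=1$.

By \eqref{psi} and \eqref{factor}, $L^{-1}\psi(x)V=\frac1{2\pi}\int\e^{i\theta(p)+ipx}Y(p)dp$. In row $j$ we integrate along $p=-\beta_j+u+i\sqrt x$, $u\in\R$. Up to a unimodular factor independent of $u$, the exponential equals
$$\exp\big(-\tfrac23x^{3/2}-\sqrt x\,u^2+\tfrac i3u^3\big).$$
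Rescale $u$ by $x^{-1/4}$ and use \eqref{Yas} and dominated convergence. As $x\to+\infty$,
$$
\psi(x)V=\Ai(x)\,L\big(\e^{-\pi\bn/2}\,\Omega(x)+o(1)\big),
$$
with $\Omega(x)$ diagonal and unitary. Hence $\Tr\psi\psi^*\sim\gamma\Ai^2$, where $\gamma=\sum_j\e^{-\pi\nu_j}T_{jj}$. Since $1-F(t)\sim\int_t^\infty(x-t)\Tr\psi\psi^*\,dx$, this $\gamma$ is the stated limit.

The lower bound follows from $\Tr\bn=0$ and the inequality between arithmetic and geometric means. By Hadamard's inequality, $\gamma>N$ if $T$ is not diagonal. For a product $\prod_jF_2(\alpha_jt+t_j)$, the same limit belongs to $\{0,1,\dots,N,\infty\}$. Finally, $F$ would be such a product if $B$ and $S$ commuted.\QED

\subsubsection{The case $N=2$}

For $0<\varepsilon<1$ consider the real weight
\begin{equation}\label{example}
W(x)=\e^{-x^2}\begin{pmatrix}1+\varepsilon\cos\omega(x)&\varepsilon\sin\omega(x)\\ \varepsilon\sin\omega(x)&1-\varepsilon\cos\omega(x)\end{pmatrix}.
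\end{equation}
A constant unitary conjugation turns it into the weight \eqref{weight} with
$$\bb=\diag(\tfrac12,-\tfrac12),\qquad\bd=0,\qquad T=\begin{pmatrix}1&\varepsilon\\ \varepsilon&1\end{pmatrix}.$$
By the proofs of Proposition \ref{fact} and Theorem \ref{tail}, the limiting pair is unitarily equivalent to
$$
B=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}1/4&\delta\\ \delta&1/4\end{pmatrix}\quad\text{for some }\delta>0 .
$$
Apart from a scalar factor, \eqref{UODE} is then the Landau--Zener system. The law of the last particle of \eqref{example} converges to \eqref{TWformula}. Its right tail is heavier than that of two independent Airy processes by a factor of at least $(1-\varepsilon^2)^{-1/2}$. This happens although $W$ lies between $(1-\varepsilon)\e^{-x^2}I$ and $(1+\varepsilon)\e^{-x^2}I$.

\section{Concluding remarks}

We have found two sources of non-commutativity at the soft edge of a Hermite-type weight. A matrix potential of size $|x|^{2/3}$ separates the edges of the components on the Airy scale, and leads to the kernels of \cite{BC}. A rotation of the weight through an angle of size $|x|^{4/3}$ couples the components, and produces the matrix $B$. By Theorems \ref{univ} and \ref{real}, these two mechanisms account for all limits of admissible weights.

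Outside this class, Theorem \ref{class} also leaves room for a non-scalar $A$ and, when $m<N$, for rational functions $h$ of higher degree. We have not determined which of these are attained. Weights that vary with $n$ are not covered either, because the first step of the classification uses that the spaces $R\Pc_n$ increase.

\appendix

\section{A scalar weight with a shifted edge}\label{APA}

\begin{prop}\label{scalar}
Let $N=1$ and $R=\e^{-V/2}$, with $V=x^2+d\,\eta(x)$ and $d\in\R$. Then $\widetilde K_n(\xi,\zeta)\to K_{\Ai}(\xi+d,\zeta+d)$ locally uniformly. The integrals of the diagonal over $[s,\infty)$ converge to the corresponding integral of the limit, for every $s$.
\end{prop}

The proof combines high moments, as in \cite{So}, with the ladder relations of \cite{CI}.

\medskip
\Proof Put $Q=d\,\eta$. Let $\phi_k=RP_k$ be the orthonormal functions, with $x\phi_k=a_{k+1}\phi_{k+1}+a_k\phi_{k-1}$ and $a_k>0$. Let $\mathsf J$ be the corresponding Jacobi matrix.

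\emph{Recurrence coefficients.} Integrating $(\phi_k\phi_{k-1})'$ and $(x\phi_k^2)'$ over $\R$ gives
$$
\frac k{a_k}=2a_k+\int Q'\phi_k\phi_{k-1},\qquad 2k+1=2(a_k^2+a_{k+1}^2)+\int xQ'\phi_k^2 .
$$
As $Q'$ is bounded, the first identity yields
\begin{equation}\label{ak}
2a_k=\sqrt{2k}-\frac12\int Q'\phi_k\phi_{k-1}+O(k^{-1/2})=\sqrt{2k}+O(1).
\end{equation}
Hence the moments of $x/\sqrt{2k}$ under $\phi_k^2dx$ tend to those of the arcsine law on $[-1,1]$. By the choice of $\kappa$ we get $\int xQ'\phi_k^2=(2d+o(1))k^{1/3}$. The second identity now gives
\begin{equation}\label{ak2}
a_k^2+a_{k+1}^2=k-(d+o(1))k^{1/3},\qquad 2a_ka_{k+1}=a_k^2+a_{k+1}^2+O(1).
\end{equation}

\emph{High moments.} For $\lambda>0$ and $r=\lfloor\lambda n^{2/3}\rfloor$ put
$$
\mu_n(\lambda):=\int_{-2n^{2/3}}^\infty\Big(1+\frac\xi{2n^{2/3}}\Big)^{2r}\widetilde K_n(\xi,\xi)d\xi=\frac1{2(2n)^r}\sum_{k<n}(\mathsf J^{2r})_{kk}.
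$$
Each $(\mathsf J^{2r})_{kk}$ is a sum of products of $r$ non-negative entries of $\mathsf J^2$, with indices within distance $r$ of $k$.

For $k\le n-2r$ and large $n$, the relevant row sums of $\mathsf J^2$ are at most $2n-r$, by \eqref{ak2}. These $k$ contribute at most $n\e^{-r^2/2n}=o(1)$. For the other $k$, the relevant entries equal those for $d=0$ multiplied by $1-(d+o(1))n^{-2/3}$. Denoting the case $d=0$ by a superscript, we get
$$\mu_n(\lambda)=(\e^{-\lambda d}+o(1))\,\mu_n^0(\lambda)+o(1).$$
The sequence $\mu_n^0(\lambda)$ is bounded for each $\lambda$, by the Harer--Zagier recursion \cite[Section 3.3]{AGZ}. Bounds at $\lambda/2$ and $2\lambda$ make both tails of the integral defining $\mu_n(\lambda)$ uniformly small, for any $d$. The classical convergence for $d=0$ therefore gives
\begin{equation}\label{laplace}
\mu_n(\lambda)\to\e^{-\lambda d}\int_\R\e^{\lambda\xi}K_{\Ai}(\xi,\xi)d\xi .
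\end{equation}

\emph{Local behaviour.} Let $f_\pm=\phi_{n-1}\pm\phi_n$ and $\Delta(x,y)=\frac{Q'(x)-Q'(y)}{x-y}$. Expand $P_n'$ and $P_{n-1}'$ with the reproducing kernel of $\Pc_n$, integrate by parts and use the CD formula. This gives the ladder relations
$$
f_\pm'=g_\pm f_\mp\pm g_0f_\pm,
$$
where
\begin{align*}
g_\pm(x)&=x+\tfrac12Q'(x)\pm\Big(2a_n+\frac{a_n}2\int\Delta(x,y)f_\pm(y)^2dy\Big),\\
g_0(x)&=-\frac{a_n}2\int\Delta(x,y)f_+(y)f_-(y)dy .
\end{align*}
Treat $|y-x|\le x/2$ and $|y-x|>x/2$ separately. As $x\to+\infty$ we find, uniformly in $y$,
$$
\Delta=O(x^{-1}),\quad\partial_x\Delta=O(x^{-2}),\quad x\Delta+Q'(y)=\frac{xQ'(x)-yQ'(y)}{x-y}=O(x^{-1/3}).
$$
For $|x-x_n|\le1$ it follows that $g_0=O(1)$, $g_+=c_n^3+O(1)$ and $g_-'=1+o(1)$. By parity, \eqref{ak} reads $2a_n=x_n+\frac14\int Q'f_-^2+O(n^{-1/2})$. Consequently
$$
g_-(x_n)=\tfrac12Q'(x_n)-\frac14\int\big(x_n\Delta(x_n,y)+Q'(y)\big)f_-^2\,dy+O(n^{-1/2})=O(n^{-1/6}).
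$$

Regard $(y_1,y_2)=(f_+,c_n^2f_-)$ as a function of $\xi=c_n(x-x_n)$, and rescale it to have length one at $\xi=0$. Then, locally uniformly,
$$
y_1'=o(1)y_1+(1+o(1))y_2,\qquad y_2'=(\xi+\sigma_n+o(1))y_1+o(1)y_2,
$$
where $\sigma_n=c_ng_-(x_n)$ is bounded. By the CD formula,
$$
\widetilde K_n(\xi,\zeta)=C_n\frac{y_1(\xi)y_2(\zeta)-y_2(\xi)y_1(\zeta)}{\xi-\zeta},\qquad C_n>0 .
$$
Every subsequence has a further one along which $\sigma_n\to\sigma$ and $(y_1,y_2)\to(y,y')$ locally in $C^1$, where $y\ne0$ and $y''=(\xi+\sigma)y$. Positivity on the diagonal gives $y'^2-(\xi+\sigma)y^2\ge0$. This function has derivative $-y^2$. So $y$ is square integrable at $+\infty$, and is a multiple of $\Ai(\xi+\sigma)$.

The $C_n$ are bounded, because $\widetilde K_n\le\Id$. Passing to one more subsequence, $\widetilde K_n\to CK_{\Ai}(\cdot+\sigma,\cdot+\sigma)$ locally uniformly, with $C\ge0$. By \eqref{laplace}, $C\e^{-\lambda\sigma}=\e^{-\lambda d}$ for all $\lambda>0$. Thus $C=1$ and $\sigma=d$, and the whole sequence converges. The last assertion follows from the boundedness of $\mu_n(1)$.\QED

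\section{A reminder of four classical theorems}\label{APB}

\noindent\emph{Beurling--Lax--Halmos} \cite{He}. Let $\mathcal H\subset L^2(\R,\C^N)$ be a closed subspace. Suppose that $\e^{iap}\mathcal H\subset\mathcal H$ for all $a>0$ and that $\bigcap_a\e^{iap}\mathcal H=\{0\}$. Then $\mathcal H=UH^2$ for a measurable $N\times m$ function $U$ with $U^*U=I_m$. This $U$ is unique up to a constant unitary factor on the right.

\medskip
\noindent\emph{Kronecker} \cite{Kai}. The McMillan degree of a rational matrix function $h$ is the sum, over all poles including infinity, of the largest pole order of a minor of $h$. It is invariant under M\"obius changes of variable. If $h=\sum_{k\ge0}h_kp^{-k}$ near infinity, it equals the rank of the block Hankel matrix $(h_{j+k+1})_{j,k\ge0}$. Consequently it always equals the rank of the kernel $(h(p)-h(q))/(p-q)$.

\medskip
\noindent\emph{Rellich} \cite[Section II.6]{Kato}. A matrix function that is analytic near a real point, and Hermitian on the real axis, has analytic eigenvalues and analytic orthonormal eigenvectors there.

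\medskip
\noindent\emph{Perron} \cite[Chapter X]{Ha}. Let $\Lambda$ be a constant matrix with no eigenvalue on the imaginary axis, and let $E(t)$ be continuous and tend to $0$ as $t\to+\infty$. The decaying solutions of $\dot z=z(\Lambda+E(t))$ form a space whose dimension is the number of eigenvalues $\lambda$ of $\Lambda$ with $\Re\lambda<0$, counted with multiplicity. For each such $\lambda$ there is a solution with $t^{-1}\log|z(t)|\to\Re\lambda$.

\end{document}
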